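\documentclass[aps,prl,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\dd{{\mathrm d}}
\newcommand\cD{{\cal D}}

\begin{document}

\title{Conservative Dynamics of Binary Systems without Velocity Singularities\\ to All Post-Minkowskian Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Feynman integral in the worldline description of classical two-body scattering is analytic in the relative Lorentz factor for all real $\gamma>1$. This holds at each Post-Minkowskian (PM) order and each order in dimensional regularization, with Feynman, retarded, advanced or time-symmetric propagators. The conservative scattering angle and Hamiltonian therefore have no singularity at any intermediate velocity, to all orders in $G$. Regularity was previously known through 5PM order, where it was checked numerically for retarded propagators, while the conservative sector built from Feynman propagators was found to diverge at $\gamma=3$. We trace this divergence to the omission of regions that are odd in the velocity. For the four-loop double-$H$ integrals we relate the singular parts of all regions, in any dimension. In four dimensions they stand in the ratio $1:1:1:-3$. The same relations account for the success of the ``$\gamma$-3'' prescription.
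\end{abstract}

\maketitle

\emph{Introduction.} Waveform models for gravitational-wave detectors draw increasingly on the Post-Minkowskian (PM) expansion, in which the two-body problem is solved order by order in $G$ with no restriction on the velocity. The conservative dynamics at 3PM order was obtained from scattering amplitudes in~\cite{zvi}. K\"alin, Liu and Porto~\cite{KLP} derived it in a worldline Effective Field Theory (EFT)~\cite{pmeft}, using differential equations in the Lorentz factor $\gamma$ with static boundary conditions~\cite{Parra}. The same strategy has since reached 4PM order~\cite{4pm}, and 5PM order at first order in the mass ratio~\cite{1sf}. All these results are regular for $1<\gamma<\infty$.\vskip 4pt

This property came into question at 5PM order and second order in the mass ratio~\cite{pot,Driesse}. Driesse et al.~\cite{Driesse} found that the potential region diverges at $\gamma=3$. The divergence survives in the customary conservative sector, defined by Feynman propagators and the real, even-in-velocity part of the answer. They removed it by rerouting two propagators in one region, the ``$\gamma$-3'' prescription, and left its justification open. Other prescriptions were examined in~\cite{PortoRiva,Dlapa}, and Ref.~\cite{PortoRiva} raised the possibility that the singularity persists. Schwartz~\cite{Schwartz} identified it as a second-type Landau singularity of a maximal cut. Most recently, Bern et al.~\cite{full} computed the complete 5PM impulse with retarded propagators. Their differential equations are singular at $\gamma=5/4$ and $\gamma=3$, and they verified to 30 digits that the singular solutions drop out. To our knowledge, there has been no argument that this continues at higher orders, or that it holds for conservative boundary conditions.\vskip 4pt

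In this letter we prove both statements, diagram by diagram and to all orders in $G$. We construct a change of loop variables that absorbs a change of $\gamma$ while multiplying each denominator by a nonvanishing analytic factor. The idea of deducing analyticity from such an isotopy goes back to~\cite{FFLP}, and vector fields tangent to the denominators are familiar as syzygies~\cite{syz}. The new step is to show that for classical scattering such a field exists for every $\gamma>1$, and stays regular in all soft, collinear and ultraviolet limits. We then use the theorem to determine how the $\gamma=3$ singularity is shared among regions. Our results concern the dependence on $\gamma$. We do not evaluate the 6PM coefficient, nor do we prove that poles in the dimensional regulator cancel.\vskip 4pt

\emph{The EFT framework.} We couple the Einstein-Hilbert action in $D=4-2\epsilon$ dimensions, in a de Donder-type gauge, to
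\beq
S_{\rm pp}=-\sum_{a=1,2}\frac{m_a}{2}\int\dd\tau_a\, g_{\mu\nu}\dot x_a^\mu\dot x_a^\nu\,,
\eeq
with signature $(+,-,\ldots,-)$. The metric is expanded around flat space, and the trajectories around $b_a+u_a\tau_a$, with $u_a^2=1$ and $\gamma=u_1\cdot u_2$. At each order in $G$, the impulse is a finite sum of \emph{trees}~\cite{pmeft,wqft,inin}, with the following structure.

A vertex lies in the bulk, on worldline 1, or on worldline 2, and both worldlines occur. A graviton edge $e$ carries a momentum $k_e$ and a denominator $Q_e=-k_e^2$. A worldline edge $h$ joins two vertices of the same worldline, and carries a frequency $w_h$ and the denominator $w_h^2$. Bulk vertices conserve momentum. A vertex on worldline $a$ conserves only frequency, to which a graviton contributes $k_e\cdot u_a$. Numerators are polynomial. The total momentum $q$ delivered to worldline 1 obeys $q\cdot u_1=q\cdot u_2=0$, and is conjugate to the impact parameter $b$. As usual we drop the scaleless diagrams in which a denominator vanishes identically.

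Nothing else about the action will be used, so local finite-size operators may be included.\vskip 4pt

\emph{Feynman Integrals.} We describe a momentum by its two frequencies $k^a\equiv k\cdot u_a$ and its transverse part $k_\perp$, and write $|k|$ for the Euclidean norm in these coordinates. With $\omega$ the column of the two frequencies,
\beq
Q(k,\gamma)=k_\perp^2-\omega^T{\sf g}^{-1}\omega\,,\qquad
{\sf g}=\begin{pmatrix}1&\gamma\\ \gamma&1\end{pmatrix}.\label{Q}
\eeq
Let ${\sf L}$ be the linear map that acts as $\frac12(\partial_\gamma{\sf g})\,{\sf g}^{-1}$ on $\omega$ and annihilates $k_\perp$. Differentiating \eqref{Q} gives
\beq
\big(\partial_\gamma+({\sf L}k)\cdot\partial_k\big)\,Q=0\,.\label{L}
\eeq

In these coordinates the conservation laws are independent of $\gamma$, and the measure only contributes a power of $\sqrt{\gamma^2-1}$. After projecting on $q,u_1,u_2$, the integrand is a scalar. Suppose it depends on $m$ independent transverse momenta, including $q$. By dimensional analysis we may fix $q$ to a unit vector. The transverse integrals in $D-2$ dimensions can then be taken in $\mathbb R^m$, with the weight $|\Delta|^{D-2-m}$ and a prefactor that depends only on $D$. Here $\Delta$ is the determinant of the $m$ vectors. We call $V$ the real vector space of solutions of the conservation laws with $k_{e\perp}\in\mathbb R^m$, and $V_q$ its affine subspace at fixed $q$.

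We give each denominator its own complex exponent. For a graviton,
\beq
(Q-i\sigma0)^\lambda=|Q|^\lambda\times
\begin{cases}1\,,&Q>0\,,\\ e^{-i\pi\sigma\lambda},&Q<0\,.\end{cases}\label{sigma}
\eeq
The choices $\sigma=\pm1$ give the Feynman propagator and its conjugate, and $\sigma=\pm\,{\rm sgn}(k\cdot u_1)$ give the retarded and advanced ones. Since $k\cdot u_1\neq0$ when $Q<0$, the phase is always locally constant away from $Q=0$. The same is true for $(w\pm i0)^\lambda$ away from $w=0$. Time-symmetric and cut propagators are linear combinations of these. It is thus enough to study
\beq
\begin{aligned}
I(\gamma,\lambda)&=\int_{V_q}\dd k\;N\,\varphi\,\prod_j|F_j|^{\lambda_j}\,,\\
\{F_j\}&=\{Q_e,\ w_h,\ \Delta,\ 1+|k_e|^2\}\,,
\end{aligned}\label{I}
\eeq
where $N$ is a monomial in the components of the $k_e$, and $\varphi$ is the product of the phases. (On a tree, the $w_h$ are linear in the $k_e$.)

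The factors $1+|k_e|^2$ make \eqref{I} absolutely convergent on an open set of exponents. The physical integral is defined from there by analytic continuation~\cite{Speer}. The exponents of these factors are sent to zero, and those of the propagators to their integer values, at $\lambda_\Delta=D-2-m$. One then expands in $\epsilon$. Should a pole be met in an auxiliary exponent, we keep the constant Laurent term. Our main result holds for any ordering of these steps.\vskip 4pt

\noindent{\bf Theorem.} {\it For every tree and every $\gamma_0>1$ there is a complex disc $\mathbb D$ around $\gamma_0$ with the following property. For any numerator and any choice of $i0$ on each edge, $I(\gamma,\lambda)$ continues meromorphically to $\gamma\in\mathbb D$ and all $\lambda$. Near any value of $\lambda$, it becomes jointly holomorphic after multiplication by finitely many affine functions of $\lambda$ alone. In particular, the dimensionally regularized integral, and each coefficient of its $\epsilon$ expansion, is real-analytic on $1<\gamma<\infty$.}\vskip 4pt

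The next three sections contain the proof.\vskip 4pt

\emph{Scales \& Directions.} Let $\Omega\subset V_q$ be the set, of full measure, on which no $k_e$ vanishes. We collect the bounded variables
\beq
\hat k_e=\frac{k_e}{|k_e|}\,,\qquad r_{ef}=\frac{|k_e|}{\sqrt{|k_e|^2+|k_f|^2}}
\eeq
into a vector $y(k)$. The indices of $r$ take an extra value $0$, with $|k_0|\equiv1$. The closure $K$ of $y(\Omega)$ is compact. Its points record the directions and relative sizes of the momenta, including every limit in which some of them become soft, hard or collinear.

Fix $\gamma_0>1$. A function is \emph{regular at} $p\in K$ if it is a ratio of real polynomials in $(y,\gamma)$ whose denominator is nonzero at $(p,\gamma_0)$. It is \emph{regular} if the denominator can be chosen with no zero on $K\times\{\gamma_0\}$. Given a denominator $B_p$ for each $p$, finitely many of the sets $\{B_p\neq0\}$ cover $K\times\{\gamma_0\}$. The corresponding weights
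\beq
B_p^2\Big/\sum_{p'}B_{p'}^2\label{glue}
\eeq
sum to one and clear the local denominators. Hence a function that is regular at every $p$ is regular.

We now fix $p$, and a sequence in $\Omega$ along which $y\to p$. We write $X=O(k_e)$ if $X/|k_e|$ is regular at $p$. For graviton edges we write $f\succeq e$ if $|k_e|/|k_f|$ stays bounded along the sequence. This is equivalent to $r_{fe}(p)\ne0$, and implies $k_e=O(k_f)$. The relation is transitive, and any two edges are comparable. We write $f\succ e$ when $e\succeq f$ fails.

An edge is \emph{null} if $Q(\hat k_e,\gamma_0)=0$ at $p$. By a \emph{path} we mean a path of graviton edges whose interior vertices are in the bulk. We shall use two facts.\vskip 2pt

(A) For a null edge $g$, the ratio $|k_g|/k_g^a$ is regular at $p$ for $a=1,2$. Indeed, a nonzero real null vector is never orthogonal to a timelike one.\vskip 2pt

(B) Any graviton edge $e$, traversed in either direction, begins a path that ends on a worldline and has all its edges $\succeq e$. Indeed, at each bulk vertex momentum conservation supplies a next edge that is $\succeq$ the previous one, and the tree is finite.\vskip 4pt

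\emph{The Velocity Flow.} The change of variables is generated by the following vector field.\vskip 4pt

\noindent{\bf Lemma.} {\it For $\gamma$ near $\gamma_0$ there is a vector field $\cD=\partial_\gamma+W$, with $W(k,\gamma)\in V$ defined for $k\in\Omega$, such that
\begin{align}
&\cD k_e=|k_e|\,A_e\,,\label{c1}\\
&\cD Q_e=\beta_e\,Q_e\,,\qquad \cD w_h=\beta_h\,w_h\,,\label{c2}\\
&\cD k_{e\perp}=\textstyle\sum_f C_{ef}\,k_{f\perp}\,,\label{c3}\\
&\cD q=0\,,\label{c4}
\end{align}
where the vectors $A_e$ and the scalars $\beta_e,\beta_h,C_{ef}$ are regular.}\vskip 4pt

These conditions are preserved by averaging with the weights \eqref{glue}. It therefore suffices to satisfy them with coefficients regular at one given $p$. For a non-null edge $|k_e|^2/Q_e$ is regular at $p$, so that \eqref{c2} follows from \eqref{c1}.

We build $W$ from a first guess and two kinds of corrections. Both corrections preserve \eqref{c1}--\eqref{c3}.\vskip 2pt

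\emph{Rescaling:} For a graviton edge $g$ with an endpoint $x$, the \emph{branch} $(x,g)$ consists of $g$ and all of the tree beyond it, as seen from $x$. Throughout the branch we add $t\,k_e$ to $\cD k_e$ and $t\,w_h$ to $\cD w_h$, with $t$ regular at $p$. This affects the conservation law only at $x$.\vskip 2pt

\emph{Transport:} Along an oriented path of non-null edges we add one vector $X$ to each $\cD k_e$. We require $X=O(k_e)$ for every edge of the path, and that $X_\perp$ be of the form \eqref{c3}. This affects only the two ends. An end on worldline $a$ is unaffected if $X^a=0$.\vskip 2pt

\emph{Step 1: the first guess.} Call a graviton edge $e$ \emph{anchored} if it begins a path to a worldline whose edges are all non-null and $\succeq e$. Call it \emph{free} otherwise. Null edges are free, and a free edge that touches a worldline is null. We set $\cD k_e={\sf L}k_e$ on free edges, $\cD k_e=0$ on anchored edges, and $\cD w_h=0$. By \eqref{L}, this obeys \eqref{c1}--\eqref{c3}. It may violate the conservation laws, which we repair one vertex at a time.\vskip 2pt

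\emph{Step 2: the vertices.} At a vertex $x$ on worldline $a$, the violation is a sum of terms $({\sf L}k_g)^a$ from null edges $g$. We cancel each one by rescaling $(x,g)$ with $t=-({\sf L}k_g)^a/k_g^a$, which is regular at $p$ by (A).

At a bulk vertex $x$, with all momenta incoming, the excess is
\beq
Z={\sf L}\sum_{\rm free}k_e=-{\sf L}\sum_{\rm anchored}k_e\,.\label{Z}
\eeq
It vanishes if either sum is empty. Otherwise, let $f$ be a largest free edge at $x$, and $e$ a largest anchored one. The two forms of \eqref{Z} show that $Z=O(k_f)$ and also $Z=O(k_e)$. Moreover, $Z_\perp=0$.

Since $e$ is anchored, there is a path $\Pi$ of non-null edges $\succeq e$ from $x$ to some worldline $a$. (If the anchoring path runs along $e$ into $x$, drop its first edge.) By (B) there is also a path that leaves $x$ along $f$ and reaches a worldline through edges $\succeq f$. Since $f$ is free, this path contains a null edge. Let $g$ be the first one, $z$ its endpoint nearer to $x$, and $\Pi'$ the possibly empty stretch from $z$ back to $x$. Orient $k_g$ into $z$, and put
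\beq
t=-Z^a/k_g^a\,.
\eeq
By (A) and $g\succeq f$, this is regular at $p$. Again by (A), $t\,k_g$ is both $O(k_f)$ and $O(k_e)$.

We now rescale $(z,g)$ by $t$, transport $t\,k_g$ along $\Pi'$ to $x$, and transport $Z+t\,k_g$ along $\Pi$ to worldline $a$. The last vector has vanishing $a$-frequency. The excess at $x$ is thus removed, and no other vertex is disturbed. The corrections add linearly, so overlaps among paths and branches are harmless. After treating every vertex we have $W\in V$.\vskip 2pt

\emph{Step 3: the momentum transfer.} A \emph{bridge} is a path from worldline 1 to worldline 2. Bridges exist because the tree is connected. Choose one whose smallest edge $s$ is as large as possible. We claim that (i) $\cD q=O(k_s)$, and (ii) some bridge has all its edges non-null and $\succeq s$.

For (i), let $U$ consist of the vertices on worldline 1, together with the bulk vertices reached from them by paths of edges $\succ s$. No graviton edge leaving $U$ is $\succ s$, for it would either enlarge $U$ or complete a better bridge. Summing momentum conservation over the bulk vertices of $U$ expresses $q$ as a signed sum of the momenta of these edges. Then \eqref{c1} gives (i).

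For (ii), the chosen bridge will do unless there is a null edge $g\succeq s$. Among the branches $(x,g)$ of all such edges, take one with the fewest edges. It contains no other null edge $\succeq s$. Let $z$ be the far end of $g$. By (B), a path $\Pi$ of edges $\succeq g$ leads outward from $z$ to some worldline $a$. It is empty if $z$ already lies on a worldline.

Now follow the $a$-frequency outward from $z$. It is conserved at bulk vertices and on worldline $a$, where we count worldline edges as well. Hence at each such vertex, some further edge carries at least a fixed fraction of the incoming magnitude. After passing to a subsequence, we obtain a fixed walk, which can only end on the other worldline. By (A) the initial frequency is comparable to $|k_g|$, so every graviton edge of the walk is $\succeq g$. If the walk visits worldline $a$, its part after the last visit is a bridge. If not, its union with $\Pi$ contains a bridge. In both cases the bridge lies beyond $g$ and its edges are $\succeq g\succeq s$. None of them is null, which proves (ii).

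Since $W\in V$, the vector $\cD q$ is transverse, and it has the form \eqref{c3}. By (i) and (ii) we may transport $-\cD q$ along the bridge towards worldline 1. This respects the conservation laws and enforces \eqref{c4}. The lemma follows.\vskip 4pt

\emph{Analyticity from the Flow.} Put $\alpha_e\equiv\cD\log|k_e|=\hat k_e\cdot A_e$, with the Euclidean product, and $\alpha_0=0$. Then
\beq
\cD\hat k_e=A_e-\alpha_e\hat k_e\,,\quad
\cD r_{ef}=r_{ef}\,r_{fe}^2\,(\alpha_e-\alpha_f)\,.\label{ode}
\eeq
Thus $y$ obeys a closed system of ordinary differential equations with a regular right-hand side. Every $\cD\log|F_j|$ is regular as well. For the propagators this is \eqref{c2}. For $1+|k_e|^2$ it equals $2r_{e0}^2\alpha_e$. For $\Delta$ it is the trace of the matrix that \eqref{c3} induces on the $m$ independent transverse momenta.

We also need ${\rm div}\,W$ to be regular. Given $p$, go through the graviton edges in increasing order, and keep each component of $k_e$ that is affinely independent, on $V_q$, of those already kept. This yields coordinates $\xi_i$, each belonging to an edge $e_i$. The derivative $\partial k_f/\partial\xi_i$ is constant, and vanishes unless $f\succeq e_i$. Therefore $|k_{e_i}|\,\partial/\partial\xi_i$ has property \eqref{c1} at $p$ and, by the calculation in \eqref{ode}, preserves regularity at $p$. Now $W\xi_i$ is $|k_{e_i}|$ times a regular function, and $\partial|k_{e_i}|/\partial\xi_i$ is linear in $\hat k_{e_i}$. It follows that ${\rm div}\,W=\sum_i\partial(W\xi_i)/\partial\xi_i$ is regular at $p$. The divergence is the same in all affine coordinates, so it is regular.

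By Cauchy's existence theorem and the compactness of $K$, the solution of \eqref{ode} with initial value $y$ at $\gamma_0$ is holomorphic in $(y,\gamma)\in{\cal N}\times\mathbb D$. Here ${\cal N}$ is a complex neighborhood of $K$ and $\mathbb D$ is a disc, both depending only on the tree and on $\gamma_0$. We take them small enough that the finitely many regular functions above have no poles along the solutions.

For real $\gamma\in\mathbb D$, each $|k_e|$ changes by a bounded factor, in either direction of the flow. The flow $k\mapsto k(\gamma)$ is therefore a diffeomorphism of $\Omega$. Integrating the logarithmic derivatives, we find
\beq
F_j\big(k(\gamma),\gamma\big)=F_j(k,\gamma_0)\,e^{\Phi_j(y(k),\gamma)}\,,\label{factor}
\eeq
with $\Phi_j$ holomorphic on ${\cal N}\times\mathbb D$. The same holds for the $|k_e|$ and, by Liouville's formula, for the Jacobian. No $F_j$ passes through zero along the flow, so $\varphi$ is unchanged. For exponents in the domain of convergence, the substitution $k\to k(\gamma)$ then gives
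\beq
I=\int_\Omega\dd k\,\Big[\varphi\prod_j|F_j|^{\lambda_j}\Big]_{\gamma_0}
\prod_e|k_e|^{n_e}\;\Psi\big(y(k),\gamma,\lambda\big)\,,\label{frozen}
\eeq
where $n_e$ is the degree of $N$ in $k_e$. The function $\Psi$ is holomorphic on ${\cal N}\times\mathbb D$ and entire in $\lambda$. All the singular factors are now frozen at $\gamma_0$.

It remains to continue in $\lambda$, for which we follow~\cite{Atiyah}. We use resolution of singularities~\cite{Hironaka} in the following form. Given finitely many nonzero real polynomials on $V_q$, there is a compact real-analytic manifold that maps onto the projective closure of $V_q$, bijectively away from sets of measure zero. It is covered by charts in which each polynomial, and the Jacobian, is a monomial with integer exponents times a nonvanishing analytic function.

We apply this to the $F_j(k,\gamma_0)$, the nonzero components of the $k_e$, and all $|k_e|^2$ and $|k_e|^2+|k_f|^2$. The sums of squares have even exponents. On each orthant of a chart, every component of $y$ is therefore zero or a monomial times a nonvanishing analytic function. Being bounded, it is analytic up to the boundary. Also, $\varphi$ is constant on each orthant. A partition of unity turns \eqref{frozen} into a finite sum of integrals
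\beq
\int_{t_i>0}\dd t\,\prod_i t_i^{\,\ell_i(\lambda)}\,\psi(t,\gamma,\lambda)\,.
\eeq
The $\ell_i$ are affine in $\lambda$ and independent of $\gamma$. The function $\psi$ is smooth up to the boundary and compactly supported in $t$, holomorphic in $\gamma\in\mathbb D$, and entire in $\lambda$. Repeated integration by parts in the $t_i$ continues each term to all $\lambda$, and the only denominators produced are $\ell_i(\lambda)+n$, with $n=1,2,\ldots$. Any iterated Laurent coefficient is a Cauchy integral over a torus in $\lambda$ that avoids these zeros and does not depend on $\gamma$. It is thus holomorphic in $\mathbb D$. This completes the proof of the theorem.\vskip 4pt

\emph{Scattering data.} The Fourier transform from $q$ to $b$ only supplies a power of $b$, a factor $(\gamma^2-1)^{-1/2}$ and a function of $\epsilon$. Consequently, in the expansion of the transverse impulse,
\beq
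\Delta p_{1\perp}=\sum_{n\ge1}\frac{G^n}{b^{\,n(1-2\epsilon)}}\sum_{l=1}^{n}m_1^{l}\,m_2^{n+1-l}\sum_i\epsilon^i f_{n,l,i}(\gamma)\,,\label{dp}
\eeq
\emph{every} $f_{n,l,i}$ is real-analytic on $(1,\infty)$. The same is true for the components along the velocities. We apply this to three kinds of boundary conditions.

With time-symmetric graviton propagators, the forces derive from a real action of the Fokker-Wheeler-Feynman type~\cite{WF}. Its translation invariance gives $\Delta p_1+\Delta p_2=0$, and the scattering is described by a single angle,
\beq
\sin\chi=\frac{\Delta p_{1\perp}}{p_\infty}\,,\qquad
\frac\chi2=\sum_n\chi_b^{(n)}\Big(\frac{GM}{b}\Big)^n.\label{chi}
\eeq
Here $M=m_1+m_2$, $E^2=m_1^2+m_2^2+2m_1m_2\gamma$, and $p_\infty=m_1m_2\sqrt{\gamma^2-1}/E$, and we suppress powers of $b^\epsilon$. Each $\chi_b^{(n)}$ is a polynomial in the coefficients of \eqref{dp} and $1/p_\infty$. Hence \emph{the conservative angle is analytic for all $\gamma>1$, at every order in $G$ and $\epsilon$, and for any masses.}

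The same conclusion holds with Feynman gravitons, and survives taking the real part. In particular, the complete Feynman result at 5PM order is regular at $\gamma=3$. This does not conflict with~\cite{Driesse}, where only the regions with an even number of radiation modes are kept. The theorem applies to whole integrals, so the singularity found there must be cancelled by the omitted regions.

With retarded propagators, we obtain the regularity of the full impulse, and of the radiated momentum $-\Delta p_1-\Delta p_2$, to all orders. Since the exponents in \eqref{I} are arbitrary, the theorem also covers the master integrals in all subsectors of the diagrams. At four loops, it shows that the local solutions $(\gamma-\frac54)^{-3/2+6\epsilon}$, $(\gamma-\frac54)^{6\epsilon}$ and $(\gamma-3)^{1/2+9\epsilon}$ have exactly vanishing coefficients, as found numerically in~\cite{full}. It applies equally to the Magnusian, which is a weighted sum of trees with retarded and advanced edges~\cite{Magnus}.\vskip 4pt

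\emph{Potential \& Radiation Modes.} We can exhibit the cancellation explicitly. Unlike the theorem, this section relies on the method of regions~\cite{regions} in the relative velocity $v$. As in~\cite{full}, the regions at four loops have up to three radiation modes.

Consider the double-$H$ tree. It has three bulk vertices, each joined by one leg to a separate vertex on each worldline. Two further lines carry momenta $k_1$ and $k_2$ from the outer bulk vertices into the central one. We allow any integer powers and any numerator. The six legs are spacelike, so only $k_1$ and $k_2$ need a prescription. There are four types of regions: the potential region; those with one of $k_{1,2}$ radiative; the memory region, with both radiative, which gives boundary integrals of the type in~\cite{Driesse}; and the region in which the two central legs are radiative as well. The last has three radiative loop momenta and is odd in $v$.

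We work in the frame of $u_1$, where $\omega_i=k_i\cdot u_1$, and put $\theta=\pi(\frac12-\epsilon)$. For the propagators $G_\sigma$ in \eqref{sigma}, with $\sigma=\pm1$, we define $G_P$ and $G_R$ by
\beq
G_\sigma=G_P+e^{-i\sigma\theta}G_R\,.\label{split}
\eeq
Thus $G_R$ is a cut propagator, and it splits into parts $G_R^\pm$ of positive and negative frequency. All of these are linear combinations of the four choices in \eqref{sigma}, so the theorem applies to them.

A potential line is expanded in $\omega_i^2$ and does not depend on $\sigma$, so only $G_P$ contributes. In the regions with one or two radiation modes, a radiative line gives a tadpole in $3-2\epsilon$ dimensions with mass $\kappa=e^{-i\sigma\pi/2}|\omega_i|$. This is proportional to $\kappa^{1-2\epsilon}\propto e^{-i\sigma\theta}$, so only $G_R$ contributes.

In the last region we expand around $\omega_2=-\omega_1$. Each term is a vacuum integral with two massive and two massless lines between the same two points, which we evaluate in position space. Up to polynomials in the coordinates and even powers of the radius $r$, each massless line gives $r^{-1+2\epsilon}$. Each massive line gives
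\beq
\kappa^\mu\frac{K_\mu(\kappa r)}{r^\mu}\propto
\frac{J_{-\mu}(|\omega_1|r)-(-1)^le^{-i\sigma\theta}J_\mu(|\omega_1|r)}{r^\mu}\,,\label{bessel}
\eeq
with $\mu=\frac12-\epsilon+l$, $l$ an integer, and a prefactor independent of $\sigma$. The two terms correspond to those of \eqref{split}. The radial integrals follow from the Weber-Schafheitlin formula~\cite{Watson}, which after a reflection of one $\Gamma$-function reads
\beq
\int_0^\infty\!\frac{\dd r}{r^\zeta}\,J_\alpha J_\beta
=\frac{2^{-\zeta}\,\pi\,\Gamma(\zeta)}{\sin\frac{\pi(\zeta+1-\alpha-\beta)}{2}\,\prod_{\pm,\pm}\Gamma\big(\frac{\zeta+1\pm\alpha\pm\beta}{2}\big)}\,,
\eeq
understood by analytic continuation. In our case $\alpha=\pm\mu$, $\beta=\pm\mu'$, and $\zeta+1=\mu+\mu'+1-2\epsilon+2j$ with $j$ an integer. Only the sine depends on the signs of $\alpha$ and $\beta$. For two $G_P$'s its argument is $3\theta$ modulo $\pi$. Replacing one $G_P$ by $G_R$ lowers the argument by $\theta+\pi l$, and brings the factor $-(-1)^l$ from \eqref{bessel}. To all orders in $v$, the contributions with zero, one and two $G_R$'s are therefore in the ratio $1/\sin3\theta:-1/\sin2\theta:1/\sin\theta$. Collecting the regions,
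\beq
\begin{aligned}
I[G_P,G_P]&={\cal P}+{\cal T}/\sin3\theta\,,\\
I[G_P,G_R]+I[G_R,G_P]&={\cal S}-2{\cal T}/\sin2\theta\,,\\
I[G_R^+,G_R^-]+I[G_R^-,G_R^+]&={\cal M}+{\cal T}/\sin\theta\,,\\
I[G_R^\pm,G_R^\pm]&={\cal M}_\pm\,.
\end{aligned}\label{regs}
\eeq
Here ${\cal P}$, ${\cal S}$ and ${\cal T}$ have zero, one and three radiation modes. The memory region is divided into ${\cal M}$, with frequencies of opposite sign, and ${\cal M}_\pm$, with equal signs.

Write $X\simeq Y$ if $X-Y$, defined at small $v$, extends analytically to all $\gamma>1$. By the theorem every left-hand side of \eqref{regs} is $\simeq0$. We arrive at
\beq
\begin{aligned}
{\cal S}&\simeq-\frac{2\sin3\theta}{\sin2\theta}\,{\cal P}\,,\quad&
{\cal M}&\simeq\frac{\sin3\theta}{\sin\theta}\,{\cal P}\,,\\
{\cal T}&\simeq-\sin3\theta\;{\cal P}\,,&
{\cal M}_\pm&\simeq0\,.
\end{aligned}\label{rule}
\eeq
The singularities of all regions are thus fixed by those of the potential region, exactly in $\epsilon$.

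Let $I_n$ be the contribution with $n$ radiation modes to the real part of the Feynman integral. Then $I_0={\cal P}$, $I_1=\cos\theta\,{\cal S}$ and $I_2=\cos2\theta\,({\cal M}+{\cal M}_++{\cal M}_-)$, while $I_3$ collects the terms in ${\cal T}$ with the same three weights. With $c\equiv\cos2\pi\epsilon=-\cos2\theta$, Eq.~\eqref{rule} gives
\beq
\begin{gathered}
I_1\simeq(2c-1)\,I_0\,,\qquad I_2\simeq c\,(2c-1)\,I_0\,,\\
I_3\simeq-c\,(2c+1)\,I_0\,.
\end{gathered}\label{ratio}
\eeq
As $\epsilon\to0$ the singular parts are in the ratio $1:1:1:-3$. The memory region doubles the singularity of the potential region, and the odd regions remove it.

The $\gamma$-3 prescription instead makes both lines retarded towards the central vertex, averages with the time-reversed routing, and keeps the even regions. For frequencies of opposite sign, the two phases in \eqref{split} then cancel. The outcome is
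\beq
{\cal P}+{\cal M}-c\,({\cal M}_++{\cal M}_-)\simeq4\sin^2(\pi\epsilon)\,{\cal P}\,.\label{g3}
\eeq
In this family, a singularity of the potential region that is finite as $\epsilon\to0$ therefore disappears in four dimensions. The failure of the even Feynman regions in \eqref{ratio} and the cancellation in \eqref{g3} both match what was found by direct computation in~\cite{Driesse}. Neither was used as input.\vskip 4pt

\emph{Momentum \& Hamiltonian.} Suppose the poles in $\epsilon$ have cancelled in \eqref{chi}, or have been minimally subtracted. The center-of-mass momentum in isotropic coordinates follows from the angle through Firsov's formula~\cite{b2b},
\beq
\log\frac{\bm p^2}{p_\infty^2}=\frac{2}{\sqrt\pi}\sum_n\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)}\,\chi_b^{(n)}\Big(\frac{GMp_\infty}{r\,|\bm p|}\Big)^n.
\eeq
Solving iteratively gives $\bm p^2=p_\infty^2+\sum_nP_n(E)(G/r)^n$, where $P_n/p_\infty^2$ is a polynomial in $\chi_b^{(1)},\ldots,\chi_b^{(n)}$. Every $P_n$ is thus analytic for $E>M$. The Hamiltonian is found by solving for $E$ as a series in $G/r$. This only requires derivatives in $E$, and division by $\dd p_\infty^2/\dd E=2E_1E_2/E>0$, where $E_a$ are the free energies. To all PM orders, the isotropic Hamiltonian that reproduces the conservative angle therefore has coefficients analytic for all $\bm p^2>0$. Starting at 4PM order, its use for bound orbits still requires separating the nonlocal-in-time terms~\cite{Dlapa}.\vskip 4pt

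\emph{Conclusions.} The 3PM dynamics of~\cite{zvi,KLP} is regular for $1<\gamma<\infty$, and we have shown that this persists at every order in $G$, with conservative as well as retarded boundary conditions. The interval cannot be extended to $\gamma=1$, where the 1PM angle is already singular. The proof rests on the tree structure of classical diagrams, and on the fact that a real null momentum has nonzero frequency in the frames of both bodies. It does not apply to maximal cuts with complex momenta, or to single regions, which is where the $\gamma=3$ singularity was found.

Two consequences follow for future computations. First, regularity does not select a definition of the conservative sector. Any choice of propagators has this property once all regions are kept, including the odd ones, which are also known to contain conservative tail-of-tail effects~\cite{BDG}. The choice has to be made on other grounds, such as finiteness in $\epsilon$. Our theorem does not address the double pole reported in~\cite{Driesse} for Feynman propagators. Second, at 6PM order and beyond, every singular solution of the differential equations at a point $\gamma>1$ is known in advance to be absent. This gives exact linear relations among the static boundary constants, for each assignment of propagators, of which \eqref{rule} is a four-loop example.

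\end{document}
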